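\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SL}{\mathsf{SL}}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\sign}{sign}

\title[The dimension bound for Anosov representations]
{A short proof of the dimension bound for Anosov representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Canary and Tsouvalas which bounds the
cohomological dimension of a group with a $P_k$-Anosov representation into
$\SL(d,\R)$, including their description of the four exceptional cases. We also
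give a short proof of their classification of the groups with Borel Anosov
representations into $\SL(3,\R)$ or $\SL(4,\R)$.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the topology of hyperbolic groups which have Anosov
representations, in the sense of Labourie \cite{labourie} and Guichard--Wienhard
\cite{GW}. The limit maps of such a representation turn the Gromov boundary into
a family of pairwise transverse subspaces of $\R^d$, and there is only limited
room for such a family. Canary and Tsouvalas \cite[Thm.~1.3]{CT} made this precise
in the following theorem, which is the most general result of their paper. Our
purpose is to simplify its proof. We write $\cd(\Gamma)$ for the cohomological
dimension of $\Gamma$.

\begin{theorem}[Canary--Tsouvalas]\label{main}
Let $\rho:\Gamma\to\SL(d,\R)$ be a $P_k$-Anosov representation of a torsion-free
hyperbolic group, where $1\le k\le \frac d2$. Then either $\cd(\Gamma)\le d-k$,
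or all of the following hold:
\begin{enumerate}
\item $\cd(\Gamma)=d-k+1$ and $\partial\Gamma$ is homeomorphic to $S^{d-k}$;
\item $d=2k$ and $k\in\{1,2,4,8\}$;
\item if $k\ne1$, then $\rho$ is not projective Anosov.
\end{enumerate}
\end{theorem}

The original argument embeds the complement of a point of $\partial\Gamma$ in a
projective space, by intersecting the limit $k$-planes with a fixed subspace of
dimension $d-k+1$. In the extremal case, dimension theory produces a manifold
point of $\partial\Gamma$, and a theorem of Kapovich and Benakli \cite{KB} shows
that $\partial\Gamma$ is a sphere. A sphere bundle over $\partial\Gamma$ is then
shown to fill $S^{d-1}$, and (2) is deduced from the classification of
fibrations of spheres by spheres, which rests on Adams' solution of the Hopf
invariant one problem \cite{adams}. The case $d=3$ is treated separately, using
convex projective geometry. Tsouvalas and Zhu \cite[Thm.~1.5]{TZ} later obtained
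a version of the theorem for relatively Anosov representations.

We start from the same intersection map, but we put the missing point back and
we let the fixed subspace vary. This gives a family of embeddings of all of
$\partial\Gamma$ in $S^{d-k}$. If $\cd(\Gamma)>d-k$, then the theorem of Bestvina
and Mess \cite{BM} and Alexander duality show at once that every one of them is
onto. The equality $d=2k$ follows by linear algebra, and the inverse of any one
embedding gives an explicit framing of $S^{k-1}$. So the proof needs no dimension
theory, no recognition theorem for spheres, no sphere bundle and no separate
treatment of small $d$. Adams' theorem is replaced by the earlier and weaker
theorem on parallelizable spheres \cite{bott-milnor,kervaire}, which is needed
only when $d=2k$.

Writing transverse subspaces as graphs of linear maps is a standard device in
the study of great sphere fibrations and skew fibrations, see
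\cite{GWY,OT}, and our framing imitates the classical framing of the unit sphere
of a division algebra. Our proof of (3) is a small variation on the one in
\cite{CT}.

Canary and Tsouvalas also classified the groups with Borel Anosov
representations in dimensions $3$ and $4$ \cite[Thms.~1.1 and~1.6]{CT}. In
dimension $3$ this covers all Anosov representations.

\begin{theorem}[Canary--Tsouvalas]\label{borel}
A torsion-free hyperbolic group which has an Anosov representation into
$\SL(3,\R)$, or a Borel Anosov representation into $\SL(4,\R)$, is free or is the
fundamental group of a closed surface.
\end{theorem}

Dey \cite{dey} reproved this, and extended it to many other dimensions, by
combining a theorem of Bonk and Kleiner \cite{BK} with a study of inversion on
the set of flags transverse to two given flags. He lists the components of this
set when $d=3$, and uses their combinatorial description by
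Shapiro--Shapiro--Vainshtein when $d=4$. We follow his strategy, but replace the
study of components by a single sign, read off from two matrix entries, which
works in both dimensions. The proofs of Theorems \ref{main} and \ref{borel} are
independent of each other. We do not treat the results of \cite{CT} on projective
Anosov representations into $\SL(4,\R)$ or its characterizations of Benoist
representations.

\section{Background}

\subsection{Anosov representations}

Let $\Gamma$ be a hyperbolic group with word length $|\cdot|$. Its boundary
$\partial\Gamma$ is compact and metrizable. Let
$\sigma_1\ge\dots\ge\sigma_d$ denote singular values. For $1\le k\le\frac d2$, a
representation $\rho:\Gamma\to\SL(d,\R)$ is \emph{$P_k$-Anosov} if
$\sigma_k(\rho(\gamma))/\sigma_{k+1}(\rho(\gamma))$ grows at least exponentially
in $|\gamma|$. This is equivalent to the original definition \cite{KLP,BPS} and
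to the eigenvalue condition used in \cite{CT}, see \cite{KP}. The representation
is \emph{Anosov} if this holds for some $k$, \emph{projective Anosov} if it holds
for $k=1$, and \emph{Borel Anosov} if it holds for all $k$.

We only use the following standard facts \cite{GW,BPS}. A $P_k$-Anosov
representation has continuous limit maps $\xi^k$ and $\xi^{d-k}$ from
$\partial\Gamma$ to the Grassmannians of $k$-planes and $(d-k)$-planes, which
satisfy
\begin{equation}\label{transverse}
\xi^k(x)\subset\xi^{d-k}(x)\qquad\text{and}\qquad
\xi^k(x)\oplus\xi^{d-k}(y)=\R^d\quad\text{for }x\ne y.
\end{equation}
In particular, $\xi^k(x)\cap\xi^k(y)=\{0\}$ for $x\neq y$. If the representation
is also $P_j$-Anosov for some $j<k$, then $\xi^j(x)\subset\xi^k(x)$ and
$\xi^{d-k}(x)\subset\xi^{d-j}(x)$.

\subsection{Topological tools}

A torsion-free hyperbolic group $\Gamma$ has a finite classifying space. So
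$m=\cd(\Gamma)$ is finite and $H^m(\Gamma;\Z\Gamma)\ne0$
\cite[Prop.~VIII.6.7]{brown}. Bestvina and Mess \cite[Cor.~1.3]{BM} identify this
group with the reduced \v Cech cohomology of $\partial\Gamma$ in degree $m-1$,
which gives the following statement.

\begin{theorem}[Bestvina--Mess]\label{BM}
If $\Gamma$ is a torsion-free hyperbolic group and $m=\cd(\Gamma)\ge2$, then
$\check H^{m-1}(\partial\Gamma;\Z)\ne0$.
\end{theorem}

\begin{corollary}\label{onto}
Let $\Gamma$ be a torsion-free hyperbolic group with $\cd(\Gamma)>n\ge1$, and
let $F:\partial\Gamma\to S^n$ be an embedding. Then $F$ is onto and
$\cd(\Gamma)=n+1$.
\end{corollary}

\begin{proof}
By Theorem \ref{BM}, the image of $F$ has non-zero \v Cech cohomology in degree
$q=\cd(\Gamma)-1\ge n$. By Alexander duality, a proper compact subset of $S^n$
has no \v Cech cohomology in degrees $\ge n$. So the image is $S^n$, and $q=n$.
\end{proof}

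The numbers $1$, $2$, $4$ and $8$ come from the following theorem
\cite{bott-milnor,kervaire}.

\begin{theorem}[Bott--Milnor, Kervaire]\label{BMK}
If the tangent bundle of $S^{k-1}$ is trivial, then $k\in\{1,2,4,8\}$.
\end{theorem}

\section{The bound on cohomological dimension}

Let $\rho:\Gamma\to\SL(d,\R)$ be $P_k$-Anosov and let $a,b$ be distinct points of
$\partial\Gamma$. Put
\[
K=\xi^k(a)\quad\text{and}\quad H=\xi^{d-k}(b),\qquad\text{so that}\quad
\R^d=K\oplus H .
\]
For $x\ne b$, the plane $\xi^k(x)$ is complementary to $H$, so it is the graph
\[
\xi^k(x)=\{v+A_xv\mid v\in K\}
\]
of a linear map $A_x:K\to H$ which depends continuously on $x$. We have $A_a=0$.
If $x\ne y$, then $A_x-A_y$ is injective, because the two graphs meet only at
the origin. We identify the one-point compactification $H\cup\{\infty\}$ with
$S^{d-k}$.

\begin{lemma}\label{embedding}
For each non-zero $v\in K$, the formulas $F_v(x)=A_xv$ for $x\ne b$ and
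$F_v(b)=\infty$ define an embedding $F_v:\partial\Gamma\to H\cup\{\infty\}$.
\end{lemma}

\begin{proof}
The remarks above show that $F_v$ is injective, and continuous away from $b$. If
it were not continuous at $b$, there would be points $x_n\to b$ such that
$A_{x_n}v$ converges to some $w\in H$. Since $v+A_{x_n}v\in\xi^k(x_n)$, we would
get $v+w\in\xi^k(b)\subset H$, and hence $v\in K\cap H=\{0\}$. So $F_v$ is a
continuous injection of a compact space into a Hausdorff space.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume that $\cd(\Gamma)>d-k$. Then $\Gamma$ is not cyclic, so we may choose $a$
and $b$ as above.

(1) By Lemma \ref{embedding} and Corollary \ref{onto}, $\cd(\Gamma)=d-k+1$ and
every $F_v$ is a homeomorphism onto $S^{d-k}$.

(2) Since every $F_v$ is onto, the union of the planes $\xi^k(x)$ contains $v+w$
for all $v\in K-\{0\}$ and $w\in H$. This union is closed, because
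$\partial\Gamma$ is compact, so it is all of $\R^d$. By \eqref{transverse}, the
only one of these planes which meets $H-\{0\}$ is $\xi^k(b)$. Hence
$H=\xi^k(b)$, and $d=2k$.

Choose a basis $e_1,\dots,e_k$ of $K$. For $u$ in the unit sphere $S^{k-1}$ of
$H$, let $x(u)=F_{e_1}^{-1}(u)$. This point depends continuously on $u$, and it
is neither $a$ nor $b$, since $F_{e_1}(a)=0$ and $F_{e_1}(b)=\infty$. So
$A_{x(u)}=A_{x(u)}-A_a$ is injective, and
\[
u=A_{x(u)}e_1,\quad A_{x(u)}e_2,\quad\dots,\quad A_{x(u)}e_k
\]
is a basis of $H$. The orthogonal projections of the last $k-1$ vectors to
$u^\perp$ trivialize the tangent bundle of $S^{k-1}$. By Theorem \ref{BMK},
$k\in\{1,2,4,8\}$.

(3) We have seen that each line $\ell\subset\R^{2k}$ lies in $\xi^k(p(\ell))$ for
a unique point $p(\ell)\in\partial\Gamma$. The map
$p:\mathbb P(\R^{2k})\to\partial\Gamma\cong S^k$ has closed graph and compact
target, so it is continuous. If $\rho$ is projective Anosov, then $p\circ\xi^1$
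is the identity, so $H_k(S^k;\Z)=\Z$ injects into $H_k(\mathbb P(\R^{2k});\Z)$.
The latter group is zero when $k$ is $2$, $4$ or $8$.
\end{proof}

\section{Borel Anosov representations in dimensions three and four}

We show that a circle in the boundary leaves no room for any other point. This
also follows from \cite[Section~2]{dey}, and for $d=3$ from \cite[Thm.~1.6]{TZ}.

\begin{proposition}\label{circle}
Let $\rho:\Gamma\to\SL(d,\R)$ be Borel Anosov, where $d$ is $3$ or $4$. If
$C\subset\partial\Gamma$ is homeomorphic to a circle, then $C=\partial\Gamma$.
\end{proposition}

\begin{proof}
Suppose that $z\in\partial\Gamma-C$. Choose a basis of $\R^d$ in which
$\xi^j(z)=\langle e_1,\dots,e_j\rangle$ for all $j$. By transversality, for each
$x\in C$ there is a unique upper triangular unipotent matrix $g_x$ whose last $j$
columns span $\xi^j(x)$ for all $j$, and $g_x$ depends continuously on $x$.

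The space $X$ of ordered pairs of distinct points of $C$ is an open annulus, so
it is connected. Consider the matrix $g(x,y)=g_x^{-1}g_y$ and its entries
$g_{ij}$ as functions on $X$. Applying $g_x^{-1}$ to
$\xi^j(y)\oplus\xi^{d-j}(x)=\R^d$, we see that the last $j$ columns of $g(x,y)$
together with $e_{j+1},\dots,e_d$ form a basis. So the upper right $j\times j$
minor of $g$ vanishes nowhere. Moreover, $g(y,x)=g(x,y)^{-1}$, so
\begin{equation}\label{swap}
g_{23}(y,x)=-g_{23}(x,y),\qquad
g_{13}(y,x)=g_{12}(x,y)g_{23}(x,y)-g_{13}(x,y).
\end{equation}

We claim that there is a sign $\varepsilon=\pm1$ such that $g_{13}\ne0$ wherever
$\varepsilon g_{23}\ge0$. If $d=3$, then $g_{13}$ vanishes nowhere. If $d=4$,
then $g_{14}$ and $D=g_{13}g_{24}-g_{14}g_{23}$ vanish nowhere, so $Dg_{14}$ has
a constant sign $\varepsilon$ on $X$. Wherever $\varepsilon g_{23}\ge0$, we have
\[
Dg_{13}g_{24}=D^2+Dg_{14}g_{23}>0,
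\]
which proves the claim.

We may therefore define $s:X\to\{\pm1\}$ by
\[
s(x,y)=
\begin{cases}
\phantom{-}\sign g_{13}(x,y)&\text{if }\varepsilon g_{23}(x,y)\ge0,\\
-\sign g_{13}(y,x)&\text{if }\varepsilon g_{23}(x,y)\le0.
\end{cases}
\]
By \eqref{swap}, the two formulas agree where $g_{23}=0$, so $s$ is continuous.
Also by \eqref{swap}, $s(y,x)=-s(x,y)$. This contradicts the connectedness of
$X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{borel}]
In both cases the representation is Borel Anosov. Suppose that the group
$\Gamma$ is not free. Being torsion-free, it is then not virtually free
\cite{stallings}. Bonk and Kleiner \cite[Cor.~2]{BK} proved that the boundary of
a hyperbolic group which is not virtually free contains a circle. By Proposition
\ref{circle}, $\partial\Gamma$ is a circle. Finally, a torsion-free hyperbolic
group whose boundary is a circle is the fundamental group of a closed surface
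\cite{tukia,gabai,CJ}.
\end{proof}

\section{Examples}

Let $\mathbb D$ be a real division algebra of dimension $k$. The graphs of the
maps $v\mapsto xv$, for $x\in\mathbb D$, together with $\{0\}\oplus\mathbb D$,
form a continuous family of pairwise complementary $k$-planes in
$\mathbb D\oplus\mathbb D$, parametrized by $\mathbb D\cup\{\infty\}\cong S^k$.
In this model $A_x$ is multiplication by $x$ and $F_v(x)=xv$. When $\mathbb D$
is the reals, the complex numbers, the quaternions or the octonions, this family
is the limit set of a cocompact lattice in $\SL(2,\mathbb D)$, and these lattices
realize the four exceptional cases of Theorem \ref{main}, see the last section
of \cite{CT}.

The model also explains why some deep input such as Theorem \ref{BMK} remains.
Any argument which obtains the restriction on $k$ from the continuity and
transversality of the limit maps alone, as ours and that of \cite{CT} do, must
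also prove that a real division algebra has dimension $1$, $2$, $4$ or $8$.

\end{document}
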